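\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sV}{\mathsf{V}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\oU}{\overline{\mathsf{U}}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\frx}{\mathfrak{x}}
\newcommand{\fry}{\mathfrak{y}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\lm}{\lim\nolimits}
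\newcommand{\VCls}{\sV\text{-}\mathbf{Cls}}
\newcommand{\VApp}{\sV\text{-}\mathbf{App}}
\newcommand{\VAlg}{(\beta,\sV)\text{-}\mathbf{Alg}}

\begin{document}

\begin{frontmatter}
\title{Quantale-valued Approach Spaces via Minimax Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a completely distributive quantale $\sV$, Lai and Tholen showed that the lax algebras of the ultrafilter monad form a full coreflective subcategory of the category of $\sV$-closure spaces, namely that of $\sV$-approach spaces. We give a short proof, based on one identity that removes ultrafilters of ultrafilters from the transitivity axiom. The proof starts from the definitions and needs no algebraic morphisms, closure towers, coprime elements or totally-below relation. It also shows that the theorem holds for every finite quantale, distributive or not.
\end{abstract}
\end{frontmatter}

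\section{Introduction}

Barr \cite{Barr} recognized topological spaces as sets with a reflexive and transitive relation of ultrafilter convergence, and Clementino and Hofmann \cite{CleHof} found the corresponding description of Lowen's \cite{Lowen} approach spaces. Both results are instances of a theorem of Lai and Tholen \cite[Theorem 3.6]{LT}, which also covers probabilistic approach spaces. For a completely distributive quantale $\sV$, it compares closure structures $c:\sP X\to\sV^X$, defined on the subsets of $X$, with convergence structures $\ell:\sU X\to\sV^X$, defined on the ultrafilters, by means of the formulas
\[
c_\ell A=\bv_{\frx\ni A}\ell\frx,\qquad\qquad \ell_c\frx=\bw_{A\in\frx}cA. \tag{$*$}
\]
The theorem says that $\ell\mapsto c_\ell$ is a full embedding with right adjoint $c\mapsto\ell_c$, and that its image consists of the closure structures that preserve finite joins. Related coreflective embeddings had been found by Seal \cite{Seal}, and Koudenburg \cite{Koudenburg}, following \cite{LT}, later proved a pretopological variant.

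The proof in \cite{LT} has four substantial parts, each with its own argument. To see that $c_\ell$ is a closure structure, one checks the five axioms of an algebraic morphism and invokes the theory of algebraic functors \cite{Tholen}. Transitivity of $\ell_c$ comes from the closure tower of $c$ and the totally-below relation of $\sV$. The equality $c_{\ell_c}=c$ uses the theorem that $\sV$ is generated by its coprime elements \cite{Gierz}, and the equality $\ell_{c_\ell}=\ell$ uses a specially built ultrafilter on $\sU X$. Ultrafilters are constructed at three different places.

In this paper we construct an ultrafilter only once, in a minimax lemma for set functions that preserve finite joins (Lemma \ref{minimax}). On the set $X$, this lemma says that $c_{\ell_c}=c$. On the set $\sU X$, it says that
\[
\bv_{\Sigma\frX\supseteq\frf}\oU\ell(\frX,\fry)=\bw_{A\in\frf}\lm_\fry c_\ell A \tag{$**$}
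\]
for every map $\ell:\sU X\to\sV^X$, filter $\frf$ and ultrafilter $\fry$ on $X$; here $\oU\ell(\frX,\fry)$ is the first factor in the transitivity axiom for $\ell$. The other three parts are read off from $(**)$. The point of admitting an arbitrary filter $\frf$ is that two of them become the same inequality: for a principal filter it gives the transitivity of $c_\ell$, and for an ultrafilter it gives $\ell_{c_\ell}=\ell$.

Several ingredients are known. The formulas $(*)$ and the treatment of morphisms are those of \cite{LT}. The axioms of Lemma \ref{closure} serve as the definition of $\sV$-closure spaces in \cite{LTnote}, where meets over finite covers, which we use in Lemma \ref{minimax}, describe the coreflector. The agreement of upper and lower limits along an ultrafilter (Lemma \ref{limit}) is standard \cite{Lowen,Hofmann2007}, and Lemma \ref{minimax} is a lattice-valued form of a compactness argument familiar from approach theory \cite{Lowen}. When $\frf$ is an ultrafilter, the left side of $(**)$ is the usual $\sV$-category structure on $\sU X$, whose description through closure is known for topological and approach spaces (see \cite{MonTop,Hofmann2014}). Our contribution is the derivation of the theorem from $(**)$, and we prove all of the ingredients that we use.

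Section 2 contains the definitions and Section 3 the proof (Theorem \ref{main}). In Section 4 we observe that the proof applies to finite quantales, which may have no coprime elements at all.

\section{Closure and convergence via pointwise axioms}

We fix a \emph{quantale} $\sV=(\sV,\otimes,\sk)$, that is, a complete lattice and a monoid in which $\otimes$ distributes over all joins on both sides. Neither commutativity nor $\sk=\top$ is assumed. Order, joins, meets and the products $v\otimes\sigma$ ($v\in\sV$, $\sigma\in\sV^X$) are taken pointwise in $\sV^X$. A map of complete lattices is \emph{additive} if it preserves finite joins, including the empty one; such a map is monotone. As in \cite{LT}, we assume the Axiom of Choice.

Filters are allowed to contain $\emptyset$, while ultrafilters are proper. We write $\sP X$ for the set of subsets of $X$, $\sU X$ for the set of ultrafilters on $X$, and $\dot x$ for the principal ultrafilter of $x\in X$. For $f:X\to Y$ and $\frx\in\sU X$, the ultrafilter $f[\frx]$ has the base $\{f(A)\mid A\in\frx\}$. For $A\subseteq X$ and $\frX\in\sU\sU X$ we put
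\[
\widehat A=\{\frx\in\sU X\mid A\in\frx\},\qquad \Sigma\frX=\{A\subseteq X\mid \widehat A\in\frX\}\in\sU X.
\]

\begin{defn}[\cite{LT}]\label{defs}
(1) A \emph{$\sV$-closure space} is a set $X$ with a map $c:\sP X\to\sV^X$ such that, for all $x\in X$, $\CA\subseteq\sP X$ and $B\subseteq X$,
\begin{enumerate}
\item[(R$'$)] $\sk\leq (c\{x\})(x)$,
\item[(T$'$)] $\big(\bw_{y\in B}\bv_{A\in\CA}(cA)(y)\big)\otimes cB\leq c(\bigcup\CA)$.
\end{enumerate}
It is a \emph{$\sV$-approach space} if $c$ is additive. A map $f:(X,c)\to(Y,d)$ is \emph{contractive} if $(cA)(x)\leq d(f(A))(fx)$ for all $A$ and $x$. This defines the category $\VCls$ and its full subcategory $\VApp$.

(2) For a map $\ell:\sU X\to\sV^X$ and $\frX\in\sU\sU X$, $\fry\in\sU X$, let
\[
\oU\ell(\frX,\fry)=\bw_{\CA\in\frX,\,B\in\fry}\ \bv_{\frx\in\CA,\,y\in B}(\ell\frx)(y).
\]
Then $(X,\ell)$ is a \emph{lax $(\beta,\sV)$-algebra} if, for all $x$, $\frX$ and $\fry$,
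\begin{enumerate}
\item[(R$''$)] $\sk\leq(\ell\dot x)(x)$,
\item[(T$''$)] $\oU\ell(\frX,\fry)\otimes\ell\fry\leq\ell(\Sigma\frX)$.
\end{enumerate}
A map $f:(X,\ell)\to(Y,\ell')$ is a \emph{lax homomorphism} if $(\ell\frx)(x)\leq(\ell'f[\frx])(fx)$ for all $\frx$ and $x$. This defines the category $\VAlg$.
\end{defn}

\begin{rem}
In \cite{LT} these axioms are first expressed through lax distributive laws $\alpha$ and $\beta$, and one gets the form above by inserting the formulas for those laws. The functor called $A_\varepsilon$ there composes $\ell$ with the $\sV$-relation $\varepsilon$, where $\varepsilon(A,\frx)$ is $\sk$ for $A\in\frx$ and $\bot$ otherwise. Since $\bv_{\frx}\ell\frx\otimes\varepsilon(A,\frx)=c_\ell A$, it is given by $A_\varepsilon(X,\ell)=(X,c_\ell)$ and $A_\varepsilon f=f$. We assume no properties of $\alpha$, $\beta$ or $\varepsilon$. In particular, we will prove that $A_\varepsilon$ is a well-defined functor.
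\end{rem}

The family $\CA$ can be removed from (T$'$), as in \cite{LTnote}.

\begin{lem}\label{closure}
A map $c:\sP X\to\sV^X$ makes $X$ a $\sV$-closure space if and only if, for all $A,B\subseteq X$,
\begin{enumerate}
\item[{\rm(E)}] $\sk\leq(cA)(x)$ whenever $x\in A$,
\item[{\rm(I)}] $\big(\bw_{y\in B}(cA)(y)\big)\otimes cB\leq cA$.
\end{enumerate}
In that case $c$ is monotone.
\end{lem}

\begin{proof}
In a $\sV$-closure space, (I) is (T$'$) for $\CA=\{A\}$, and (E) follows from (R$'$) and (T$'$) for $\CA=\{A,\{x\}\}$, $B=\{x\}$. Conversely, (E) contains (R$'$), and (E) and (I) give $cB=\sk\otimes cB\leq cA$ whenever $B\subseteq A$. Hence $\bv_{A\in\CA}cA\leq c(\bigcup\CA)$, and (T$'$) follows from (I) for the set $\bigcup\CA$.
\end{proof}

\section{$\sV$-approach spaces via minimax identities}

\emph{In this section $\sV$ is completely distributive.} This means that
\[
\bw_{i\in I}\bv_{j\in J_i}v_{i,j}=\bv_{s}\bw_{i\in I}v_{i,s(i)} \tag{CD}
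\]
for all families $(v_{i,j})$ in $\sV$, where $s$ runs through the choice functions, $s(i)\in J_i$. The hypothesis enters only through the next two lemmas, in which $\otimes$ plays no role.

\begin{lem}\label{limit}
For every $\fry\in\sU X$ and $\sigma\in\sV^X$ one has
\[
\lm_\fry\sigma:=\bw_{B\in\fry}\bv_{y\in B}\sigma(y)=\bv_{B\in\fry}\bw_{y\in B}\sigma(y),
\]
and the map $\lm_\fry:\sV^X\to\sV$ is additive.
\end{lem}

\begin{proof}
Any two members of $\fry$ meet, which gives ``$\geq$''. If $s$ chooses a point from each $B\in\fry$, then the image of $s$ meets every member of $\fry$ and so belongs to $\fry$; thus (CD) gives ``$\leq$''. Clearly $\lm_\fry$ is monotone and preserves $\bot$. Finally, for $B\in\fry$, (CD) yields
\[
\bw_{y\in B}(\sigma(y)\vee\tau(y))=\bv_{C\subseteq B}\Big(\bw_{y\in C}\sigma(y)\wedge\bw_{y\in B\setminus C}\tau(y)\Big)\leq\lm_\fry\sigma\vee\lm_\fry\tau,
\]
because $C$ or $B\setminus C$ lies in $\fry$. The join over $B$ gives additivity.
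\end{proof}

\begin{lem}\label{minimax}
For every additive map $\varphi:\sP S\to\sV$ and every filter $\frf$ on the set $S$,
\[
\bw_{A\in\frf}\varphi(A)=\bv_{\frx\in\sU S,\ \frx\supseteq\frf}\ \bw_{A\in\frx}\varphi(A).
\]
\end{lem}

\begin{proof}
Only ``$\leq$'' needs proof. Let $\CC$ run through the finite subsets of $\sP S$ with $\bigcup\CC\in\frf$. By additivity and (CD),
\[
\bw_{A\in\frf}\varphi(A)\leq\bw_{\CC}\bv_{C\in\CC}\varphi(C)=\bv_s\bw_{\CC}\varphi(s(\CC)).
\]
Fix a choice function $s$, and let $\CN$ consist of the subsets of $S$ that are not values of $s$. No finite $\CC\subseteq\CN$ has its union in $\frf$, for then $s(\CC)\in\CN$. So $\frf$, together with the complements of the members of $\CN$, has the finite intersection property and extends to an ultrafilter $\frx$. Every member of $\frx$ is a value of $s$, whence $\bw_{\CC}\varphi(s(\CC))\leq\bw_{A\in\frx}\varphi(A)$.
\end{proof}

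Taking $S=\sU X$, we obtain the identity $(**)$.

\begin{prop}\label{key}
For every map $\ell:\sU X\to\sV^X$, every filter $\frf$ on $X$ and every $\fry\in\sU X$,
\[
\bv_{\frX\in\sU\sU X,\ \Sigma\frX\supseteq\frf}\oU\ell(\frX,\fry)=\bw_{A\in\frf}\lm_\fry c_\ell A.
\]
\end{prop}

\begin{proof}
By Lemma \ref{limit}, $\varphi(\CA)=\lm_\fry\big(\bv_{\frx\in\CA}\ell\frx\big)$ is an additive function of $\CA\subseteq\sU X$. By definition,
\[
\bw_{\CA\in\frX}\varphi(\CA)=\oU\ell(\frX,\fry)\qquad\text{and}\qquad\varphi(\widehat A)=\lm_\fry c_\ell A.
\]
The sets $\widehat A$ with $A\in\frf$ form a base of a filter $\frF$ on $\sU X$, and $\frX\supseteq\frF$ means $\Sigma\frX\supseteq\frf$. Now apply Lemma \ref{minimax} to $\varphi$ and $\frF$.
\end{proof}

\begin{thm}[Lai--Tholen]\label{main}
Let $\sV$ be a completely distributive quantale. Then $A_\varepsilon:(X,\ell)\mapsto(X,c_\ell)$ is a full embedding of $\VAlg$ into $\VCls$, with image $\VApp$ and with right adjoint $(X,c)\mapsto(X,\ell_c)$. Thus $\VAlg\cong\VApp$, and $\VApp$ is coreflective in $\VCls$.
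\end{thm}

\begin{proof}
The inequalities $\ell\leq\ell_{c_\ell}$ and $c_{\ell_c}\leq c$ are immediate from $(*)$.

\medskip
(1) \emph{If $(X,\ell)$ is a lax $(\beta,\sV)$-algebra, then $(X,c_\ell)$ is a $\sV$-approach space and $\ell_{c_\ell}=\ell$.}

The map $c_\ell$ is additive because $A\mapsto\widehat A$ preserves finite unions, and it satisfies (E) by (R$''$). Multiplying the identity of Proposition \ref{key} on the right by $\ell\fry$ and using (T$''$), we get
\begin{equation}\label{master}
\Big(\bw_{A\in\frf}\lm_\fry c_\ell A\Big)\otimes\ell\fry\leq\bv_{\frx\supseteq\frf}\ell\frx.
\end{equation}
When $\frf$ is the principal filter of a set $A$, this reads $(\lm_\fry c_\ell A)\otimes\ell\fry\leq c_\ell A$, and (I) follows:
\[
\Big(\bw_{y\in B}(c_\ell A)(y)\Big)\otimes c_\ell B\leq\bv_{\fry\ni B}(\lm_\fry c_\ell A)\otimes\ell\fry\leq c_\ell A.
\]
When $\frf=\frx$ is an ultrafilter and $\fry=\dot x$, inequality \eqref{master} at the point $x$ reads $(\ell_{c_\ell}\frx)(x)\otimes(\ell\dot x)(x)\leq(\ell\frx)(x)$. By (R$''$), this gives $\ell_{c_\ell}\leq\ell$.

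\medskip
(2) \emph{If $(X,c)$ is a $\sV$-closure space, then $(X,\ell_c)$ is a lax $(\beta,\sV)$-algebra; if $c$ is also additive, then $c_{\ell_c}=c$.}

Condition (R$''$) follows from (E). Let $A\in\Sigma\frX$. Proposition \ref{key} for $\frf=\Sigma\frX$ gives $\oU\ell_c(\frX,\fry)\leq\lm_\fry c_{\ell_c}A\leq\lm_\fry cA$. So, by Lemma \ref{limit} and (I),
\[
\oU\ell_c(\frX,\fry)\otimes\ell_c\fry\leq(\lm_\fry cA)\otimes\ell_c\fry\leq\bv_{B\in\fry}\Big(\bw_{y\in B}(cA)(y)\Big)\otimes cB\leq cA.
\]
The meet over $A\in\Sigma\frX$ gives (T$''$). For additive $c$, the equality $(cA)(x)=(c_{\ell_c}A)(x)$ is Lemma \ref{minimax} for $\varphi=c(-)(x)$ and the principal filter of $A$.

\medskip
(3) \emph{For $(X,\ell)$ in $\VAlg$ and $(Y,d)$ in $\VCls$, the contractive maps $(X,c_\ell)\to(Y,d)$ are exactly the lax homomorphisms $(X,\ell)\to(Y,\ell_d)$.}

Indeed, since $d$ is monotone, both conditions on $f:X\to Y$ say that $(\ell\frx)(x)\leq d(f(A))(fx)$ whenever $x\in X$ and $A\in\frx\in\sU X$.

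\medskip
For a lax algebra $(Y,\ell')$, take $d=c_{\ell'}$ in (3). Then $\ell_d=\ell'$ by (1), so $A_\varepsilon$ is a full and faithful functor. It is injective on objects by (1), its image is $\VApp$ by (1) and (2), and (3) is the asserted adjunction.
\end{proof}

\section{Finite quantales}

Definition \ref{defs} makes sense for every quantale, and Proposition \ref{key} and Theorem \ref{main} were deduced from the conclusions of Lemmas \ref{limit} and \ref{minimax} with no further use of (CD). For a finite lattice these conclusions need no distributivity.

\begin{cor}
The assertions of Theorem \ref{main} hold for every finite quantale $\sV$.
\end{cor}

\begin{proof}
A map $\sigma:X\to\sV$ is constant on some member of a given ultrafilter $\fry$. Both expressions in Lemma \ref{limit} equal this constant, and additivity of $\lm_\fry$ follows.

In Lemma \ref{minimax}, the values of $\varphi$ on an ultrafilter $\frx\supseteq\frf$ form a finite down-directed set, so their meet is $\varphi(A_\frx)$ for some $A_\frx\in\frx$. Some finite union $F$ of the sets $A_\frx$ lies in $\frf$. Otherwise $\frf$ and the complements of all these sets would extend to an ultrafilter $\frx$, which would contain both $A_\frx$ and its complement. Therefore $\bw_{A\in\frf}\varphi(A)\leq\varphi(F)\leq\bv_{\frx\supseteq\frf}\varphi(A_\frx)$, as required.
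\end{proof}

\begin{exmp}
The $\mathbb F_2$-subspaces of the field $\mathbb F_4$ form a quantale with unit $\mathbb F_2$, in which $M\otimes N$ is spanned by the products $mn$ with $m\in M$, $n\in N$. Its elements are $0$, three lines, and $\mathbb F_4$. Any two distinct lines have join $\mathbb F_4$, so this lattice is not distributive and has no coprime elements. The argument by coprime elements in \cite{LT} is thus unavailable, but $\VAlg\cong\VApp$ still holds.
\end{exmp}

\end{document}
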